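# Monotone lifting in Banach lattices and the lattice-lifting property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a lattice homomorphism onto an arbitrary Banach lattice has a contractive linear right inverse. We show that every sequence can be lifted without increasing the norm of any monotone homogeneous expression in its terms. Applied to a 1-unconditional basis, this gives the main theorem of Avilés, Martínez-Cervantes, Rodríguez and Tradacete. We then characterize the lattice-lifting property, with exact constants, for unconditional sums, separable AM-spaces, all $C(K)$-spaces and all σ-Dedekind complete Banach lattices. The $C(K)$ case solves a problem of those authors.

## 1. Known and new results

All spaces are real, and *homomorphism* means bounded linear lattice homomorphism. For a Banach lattice $X$, let $\delta:X\to FBL[X]$ be the linear embedding into the free Banach lattice over $X$. Let $\beta:FBL[X]\to X$ be the homomorphism with $\beta\delta=\mathrm{id}$.

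A *lifting* is a homomorphism $T:X\to FBL[X]$ with $\beta T=\mathrm{id}$. The lattice $X$ has the *lattice-lifting property* (LLP) if a lifting exists, and the *λ-LLP* if one exists with $\|T\|\le\lambda$. We write $H(X)\subset X^*$ for the cone of real-valued homomorphisms, including $0$.

### Previous results

The property was introduced by Avilés, Martínez-Cervantes, Rodríguez and Tradacete [3], in analogy with the work of Godefroy and Kalton [9]. Their main theorem [3, Theorem 4.1] extends the case of $c_0$ from [1]:

> A Banach lattice ordered by a 1-unconditional basis has the 1-LLP.

Later versions replace $FBL[X]$ by the free $p$-convex lattice [15, Theorem 8.3], or by the free lattice of a general class ([7, Proposition 3.7], [8, Proposition 3.6]). All of them keep the hypothesis of an unconditional basis.

The other known examples are projective lattices, the lattices $FBL[E]$, and their lattice-complemented sublattices [3]. For metrizable $K$, the lattice $C(K)$ has the LLP exactly when $K$ is an absolute neighbourhood retract (ANR) [3, Corollary 3.3]. The nonmetrizable case is [3, Problem 3.5], and to my knowledge it has remained open.

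### New results

Let $\mathcal H_m$ be the set of continuous positively homogeneous functions $\mathbb R^m\to\mathbb R$. For $F\in\mathcal H_m$ put
$$F^\#(t)=\max\{|F(c_1t_1,\dots,c_mt_m)|:c\in[0,1]^m\}.$$
Call $F$ *monotone* if $F=F^\#$. Examples are $t_1^-$, $|t_1|\wedge|t_2|$, $\sum|a_nt_n|$, $(\sum|t_n|^p)^{1/p}$ and $\max|t_n|$.

Our main theorem makes no assumption on the lattice or on the sequence.

**Theorem A.** *Let $\pi:Y\to X$ be a homomorphism of Banach lattices with a bounded linear right inverse $S$. For every sequence $(x_n)$ in $X$ there are $y_n\in Y$ with $\pi y_n=x_n$ such that*
$$\|F(y_1,\dots,y_m)\|\le\|S\|\,\|F^\#(x_1,\dots,x_m)\|\qquad\text{for all }m\text{ and all }F\in\mathcal H_m .$$

Take $\pi=\beta$, $S=\delta$ and $(x_n)$ a 1-unconditional basis. The first three examples show that the $y_n$ are positive, disjoint and 1-dominated by the basis, which is [3, Theorem 4.1].

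The theorem is sharp in two respects. One cannot replace $F^\#$ by $F$, since $L_1[0,1]$ fails the LLP [3]. One cannot allow uncountable families, since disjoint families in free Banach lattices are countable [4].

**Corollary B.** *Suppose that $X$ is generated as a Banach lattice by $(x_n)$, and that $\|F^\#(x_1,\dots,x_m)\|\le\lambda\|F(x_1,\dots,x_m)\|$ for all $m$ and $F\in\mathcal H_m$. Then $X$ has the λ-LLP.*

*In particular, the free lattice $FBL^{\mathcal C}[\ell_1]$ of any class $\mathcal C$ of Banach lattices has the 1-LLP. This includes $FBL^{(p)}[\ell_1]$ for $1\le p\le\infty$.*

The next theorem extends [3, Theorem 4.1] in a second direction: that result is the case $X_n=\mathbb R$. Recall that $u\ge0$ is *quasi-interior* if it generates a dense ideal. Every separable Banach lattice has such a point.

**Theorem C.** *Let $E$ have a normalized 1-unconditional basis, finite or infinite, with $\dim E\ge2$, and let $X_n$ be nonzero Banach lattices. Then $(\bigoplus X_n)_E$ has the λ-LLP if and only if every $X_n$ has the λ-LLP and a quasi-interior point.*

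A *λ-retraction* is a positively homogeneous map $\Phi:X^*\to H(X)$ that fixes $H(X)$ pointwise, is weak\*-continuous on bounded sets, and satisfies $\|\Phi\mu\|\le\lambda\|\mu\|$.

**Theorem D.** *Let $X$ be a separable AM-space, and give $H_1=H(X)\cap B_{X^*}$ the weak\* topology.*

1. *$X$ has the λ-LLP if and only if there is a λ-retraction.*
2. *The following are equivalent: $X$ has the 1-LLP; $H_1$ is an absolute retract (AR); $H_1\setminus\{0\}$ is an ANR.*
3. *For $L$ locally compact Hausdorff and second countable, the following are equivalent: $C_0(L)$ has the LLP; it has the 1-LLP; $L$ is an ANR.*

Thus the necessary condition of [3, Corollary 3.13], that $H_1$ be an AR, is sufficient for AM-spaces. Part 3 contrasts with projectivity: for noncompact $L$, the lattice $C_0(L)$ is not even semiprojective [12].

In Theorem D, retracts are understood in the class of metrizable spaces. In the next theorem, a compact Hausdorff space is an ANR if it is a neighbourhood retract of every compact Hausdorff space containing it.

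**Theorem E.** *For every compact Hausdorff space $K$ the following are equivalent: $C(K)$ has the LLP; it has the 1-LLP; it is projective; $K$ is an ANR.*

This solves [3, Problem 3.5]. The equivalence of the last two conditions is due to [2].

Finally, we prove a converse of [3, Theorem 4.1].

**Theorem F.** *Let $X$ have the principal projection property; for instance, let $X$ be σ-Dedekind complete. The following are equivalent: $X$ is lattice isomorphic to a closed sublattice of some $FBL[E]$; $X$ has the LLP; $X$ is ordered by a finite or infinite 1-unconditional basis.*

In particular, neither $\ell_\infty$ nor $\ell_{p,\infty}$ embeds as a closed sublattice of any free Banach lattice.

## 2. Preliminaries

By [5], $FBL[E]$ is the closed lattice of functions on $E^*$ generated by the evaluations $\delta_x(\mu)=\mu(x)$, under the norm
$$\|f\|=\sup\Big\{\sum_i|f(\mu_i)|:\|(\mu_i)\|_w\le1\Big\},\qquad \|(\mu_i)\|_w=\sup_{x\in B_E}\sum_i|\mu_i(x)|.$$
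The families $(\mu_i)$ are finite. By Goldstine's theorem, $B_E$ may be replaced by $B_{E^{**}}$.

Each $f\in FBL[E]$ is a norm limit of lattice-linear expressions in evaluations. Hence $f$ is weak\*-continuous on bounded sets, and $f(\mu)$ depends only on the restriction of $\mu$ to some countable subset of $E$.

An operator $q:E_1\to E_2$ induces a homomorphism $\bar qf=f\circ q^*$ between the free lattices, with $\|\bar q\|=\|q\|$. Checking on generators gives
$$\varphi(\beta f)=f(\varphi)\quad(\varphi\in H(X)),\qquad \beta\bar q=q\beta\quad(q\text{ a homomorphism}).\tag{1}$$
Consequently, if $j:X\to Z$ and $q:Z\to X$ are homomorphisms with $qj=\mathrm{id}$, and $T$ is a lifting for $Z$, then
$$\bar qTj\ \text{ is a lifting for }X\text{ of norm at most }\|q\|\|T\|\|j\|.\tag{2}$$

The homogeneous functional calculus [13, §1.d] commutes with homomorphisms, so it is computed pointwise in $FBL[E]$. We also use two classical theorems.

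* **Krivine's inequality** [13, Theorem 1.f.14]. Every bounded operator $R$ between Banach lattices satisfies $\|(\sum|Rh_l|^2)^{1/2}\|\le K_G\|R\|\,\|(\sum|h_l|^2)^{1/2}\|$.
* **Michael's theorem** [14]. Consider a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space. Every continuous selection on a closed subset extends to a continuous selection on the whole space.

The Dirac measure at $t$ is written $[t]$.

**Lemma 1.** *Let $A$ be a Banach lattice with a quasi-interior point $u$, and let $T:A\to FBL[X]$ be a homomorphism. Let $f\in FBL[X]$ satisfy $0\le f\le Tu$ and $\beta f=\beta Tu$. Put $c=f/Tu$ pointwise, with $0/0=0$. Then $T'x=c\cdot Tx$ defines a homomorphism $A\to FBL[X]$ with $T'u=f$ and $\beta T'=\beta T$.*

*Proof.* Suppose $|x|\le ku$. The function $G(a,b,d)=ad/b$, with $G(0)=0$, is continuous on the closed cone $\{0\le a\le b,\ |d|\le kb\}$. It therefore extends to an element of $\mathcal H_3$. Then $cTx=G(f,Tu,Tx)\in FBL[X]$, and its image under $\beta$ is $G(\beta Tu,\beta Tu,\beta Tx)=\beta Tx$. Such $x$ are dense and $0\le c\le1$, so both conclusions extend to all $x\in A$. ∎

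## 3. Proof of Theorem A

The norm estimate comes from the following branching martingale.

**Lemma 2.** *Let $\mathcal P_1,\dots,\mathcal P_N$ be successively finer finite Borel partitions of a compact space $Q$. Let $0\le v_1\le\dots\le v_N$ be functions on $Q$, with $v_j$ constant on the cells of $\mathcal P_j$. There is a random simple function $\xi$, on a finite probability space, such that $|\xi|=v_N$ and*
$$\mathbb E\Big|\int\xi\,d(a[t]+\nu)\Big|\ \ge\ v_j(t)\Big(a-\sum_{C\in\mathcal P_j}|\nu(C)|\Big)^+$$
*for all $j\le N$, $t\in Q$, $a\ge0$ and all finite signed measures $\nu$.*

*Proof.* Put $\xi_0=v_0=0$. Given $\xi_0,\dots,\xi_{j-1}$, choose the values of $\xi_j$ on the cells $C\in\mathcal P_j$ independently, in $\{\pm v_j(C)\}$, with mean $\xi_{j-1}(C)$. This is possible because $|\xi_{j-1}|=v_{j-1}\le v_j$. Then $(\xi_j)$ is a martingale. Put $\xi=\xi_N$.

Fix $j$ and $t$, and let $z(s)=\mathbb E\,\xi_j(t)\xi_j(s)$. Let $k\le j$ be the last level at which $s$ and $t$ share a cell, with $k=0$ if there is none. Conditional independence at the levels $k+1,\dots,j$ gives
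$$z(s)=\mathbb E\,\xi_k(t)\xi_k(s)=v_k(t)^2.$$
Thus $z$ is constant on the cells of $\mathcal P_j$, and $0\le z\le z(t)=v_j(t)^2$. With $\rho=a[t]+\nu$, the martingale property yields
$$v_j(t)\,\mathbb E\Big|\int\xi\,d\rho\Big|\ge\mathbb E\Big[\xi_j(t)\int\xi\,d\rho\Big]=\int z\,d\rho\ge v_j(t)^2\Big(a-\sum_{C\in\mathcal P_j}|\nu(C)|\Big).$$
The lemma follows. ∎

Let $\mathcal G_m$ be the set of continuous positively homogeneous functions $\mathbb R_+^m\to\mathbb R_+$ that are nondecreasing in each variable. For a sequence $x$, write $G(x)=G(x_1,\dots,x_m)$.

**Proposition 3.** *For every sequence $(x_n)$ in $X_+$ there are $y_n\in FBL[X]_+$ with $\beta y_n=x_n$ and $\|G(y)\|\le\|G(x)\|$ for all $m$ and all $G\in\mathcal G_m$.*

*Proof.* **Step 1: a functional as a point mass plus an error.** The classes $\mathcal G_m$ are invariant under positive rescaling of the variables. We may therefore assume that $u=\sum2^nx_n$ converges, so that $0\le x_n\le2^{-n}u$. Put
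$$Q=\prod_{n\ge1}[0,2^{-n}],\qquad U=|\delta_u|,\qquad V_n=|\delta_{x_n}|\wedge2^{-n}U.$$

Kakutani's representation of the ideals generated by $u$ and $U$ gives two homomorphisms:

* $J:C(Q)\to X$, sending $1$ to $u$ and the $n$th coordinate function to $x_n$;
* $L:C(Q)\to FBL[X]$, sending $1$ to $U$ and the $n$th coordinate function to $V_n$.

By Stone–Weierstrass, $\beta L=J$. Hence the bounded operator $R=\delta J-L$ takes values in $\ker\beta$.

For $\mu\in X^*$, the functional $f\mapsto(Lf)(\mu)$ is a homomorphism on $C(Q)$. It thus equals $a_\mu[t_\mu]$ for some $a_\mu\ge0$ and $t_\mu\in Q$. Let $\nu_\mu$ be the signed measure on $Q$ with $\int f\,d\nu_\mu=(Rf)(\mu)$. Then
$$U(\mu)=a_\mu,\qquad V_n(\mu)=a_\mu t_{\mu,n},\qquad J^*\mu=a_\mu[t_\mu]+\nu_\mu.\tag{3}$$

**Step 2: shifted dyadic grids.** For $j\ge1$, $\theta\in[0,1]$ and $s\in Q$, put
$$k_j(s,\theta)=\big(\lfloor2^j(s_n-\theta)\rfloor\big)_{n\le j}.$$
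This vector lies in the finite set $\Lambda_j=([-2^j,2^j]\cap\mathbb Z)^j$. Let $\mathcal P_j^\theta$ be the partition of $Q$ into level sets of $k_j(\cdot,\theta)$. For fixed $\theta$, these partitions become finer as $j$ increases.

Define a sequence $r_j^\theta(s)$ by
$$r_j^\theta(s)_n=\big(\theta+2^{-j}\lfloor2^j(s_n-\theta)\rfloor\big)^+\quad(n\le j),\qquad r_j^\theta(s)_n=0\quad(n>j).$$
The map $r_j^\theta$ is constant on the cells of $\mathcal P_j^\theta$. Since $s_n\le 2^{-n}$, we have for every $n$
$$(s_n-2^{-j})^+\le r_j^\theta(s)_n\le r_{j+1}^\theta(s)_n\le s_n.\tag{4}$$
Put $d_j^\theta(\mu)=\sum_{C\in\mathcal P_j^\theta}|\nu_\mu(C)|$.

**Step 3: dominating the error inside $\ker\beta$.** We claim that there are $0\le D_1\le D_2\le\cdots$ in $\ker\beta$ with
$$\int_0^1d_j^\theta(\mu)\,d\theta\le D_j(\mu)\qquad(\mu\in X^*).\tag{5}$$

Fix $j$. For $s\in Q$, let $h(s)\in L_2([0,1]\times\Lambda_j)$ be the indicator of $\{(\theta,k):k_j(s,\theta)=k\}$, where $\Lambda_j$ carries counting measure. Then $\|h(s)\|=1$. For fixed $s$ and all but finitely many $\theta$, the map $k_j(\cdot,\theta)$ is constant near $s$. By dominated convergence, $h$ is norm-continuous.

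Let $h_l\in C(Q)$ be the coefficients of $h$ in an orthonormal basis. By Dini's theorem, $\sum h_l^2=1$ converges uniformly. Put $g_N=(\sum_{l\le N}|Rh_l|^2)^{1/2}\in\ker\beta$. For $M>N$, Krivine's inequality gives
$$\|g_M-g_N\|\le\Big\|\Big(\sum_{N<l\le M}|Rh_l|^2\Big)^{1/2}\Big\|\le K_G\|R\|\,\Big\|\sum_{l>N}h_l^2\Big\|_\infty^{1/2}.$$
So $g_N$ converges to some $g^{(j)}\in\ker\beta$.

By Fubini's theorem, $(Rh_l)(\mu)=\int h_l\,d\nu_\mu$ is the $l$th coefficient of the function $(\theta,k)\mapsto\nu_\mu\{s:k_j(s,\theta)=k\}$. Parseval's identity gives
$$g^{(j)}(\mu)^2=\int_0^1\sum_{C\in\mathcal P_j^\theta}|\nu_\mu(C)|^2\,d\theta.$$
By Cauchy–Schwarz, $D_j=\bigvee_{i\le j}|\Lambda_i|^{1/2}g^{(i)}$ satisfies (5).

**Step 4: the lifts.** Put
$$w_N=\bigwedge_{j\le N}(2^{-j}U+D_j).$$
For $j>N$ we have $2^{-j}U+D_j\ge D_N\ge w_N-2^{-N}U$. Hence $0\le w_N-w_M\le2^{-N}U$ for $M>N$, and $w_N$ converges in norm to some $w$. Since $\beta w_N=2^{-N}u$, we have $\beta w=0$. Define
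$$y_n=(V_n-w)^+.$$
Then $\beta y_n=x_n$. These elements do not depend on any choice of $G$.

**Step 5: the estimate.** Fix $G\in\mathcal G_m$ and a family with $\|(\mu_i)\|_w\le1$. Put $y_n^N=(V_n-w_N)^+$. Since $y_n^N\to y_n$, it suffices to prove, for each $N$, that
$$\sum_iG(y^N(\mu_i))\le\|G(x)\|.\tag{6}$$

Write $a_i=a_{\mu_i}$ and $t_i=t_{\mu_i}$. Choose $j_i\le N$ attaining the minimum that defines $w_N(\mu_i)$, and put $b_i=((t_{i,n}-2^{-j_i})^+)_n$. Since $0\le b_{i,n}\le1$, (3) gives
$$y_n^N(\mu_i)=\big(a_ib_{i,n}-D_{j_i}(\mu_i)\big)^+\le\big(a_i-D_{j_i}(\mu_i)\big)^+b_{i,n}.$$
Monotonicity and homogeneity of $G$, together with (5), now give
$$G(y^N(\mu_i))\le G(b_i)\int_0^1\big(a_i-d_{j_i}^\theta(\mu_i)\big)^+d\theta.\tag{7}$$

Fix $\theta$, and apply Lemma 2 to the partitions $\mathcal P_j^\theta$ and the functions $v_j=G\circ r_j^\theta$. By (4), these functions increase with $j$, and $v_{j_i}(t_i)\ge G(b_i)$. Moreover, the resulting $\xi$ satisfies $|\xi|\le G$ on $Q$.

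Since $J$ is positive, for every $\mu\in X^*$,
$$\Big|\int\xi\,dJ^*\mu\Big|\le\int G\,dJ^*|\mu|=|\mu|(G(x))\le\|\mu\|\,\|G(x)\|.$$
Thus each realization of $\xi$ defines an element of $X^{**}$ of norm at most $\|G(x)\|$. Lemma 2 and (3) yield
$$\sum_iG(b_i)\big(a_i-d_{j_i}^\theta(\mu_i)\big)^+\le\mathbb E\sum_i\Big|\int\xi\,dJ^*\mu_i\Big|\le\|G(x)\|.$$
Integrating the outer inequality in $\theta$ and using (7) proves (6). ∎

**Proof of Theorem A.** Apply Proposition 3 to the sequence $x_1^+,x_1^-,x_2^+,x_2^-,\dots$, obtaining lifts $y_1',y_1'',y_2',y_2'',\dots$. Let $\hat S:FBL[X]\to Y$ be the homomorphism with $\hat S\delta=S$. Then $\|\hat S\|=\|S\|$ and $\pi\hat S=\beta$. Put $y_n=\hat S(y_n'-y_n'')$, so that $\pi y_n=x_n$.

For $F\in\mathcal H_m$, define $G\in\mathcal G_{2m}$ by
$$G(a,b)=\max\{|F(s)|:-b_n\le s_n\le a_n\text{ for }n\le m\}.$$
Then $|F(a-b)|\le G(a,b)$ and $G(t^+,t^-)=F^\#(t)$. Therefore
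$$\|F(y)\|\le\|S\|\|G(y',y'')\|\le\|S\|\|G(x^+,x^-)\|=\|S\|\|F^\#(x)\|.\qquad∎$$

**Proof of Corollary B.** Apply Theorem A with $\pi=\beta$ and $S=\delta$. We obtain $\|F(y)\|\le\lambda\|F(x)\|$ for all $F$. So $F(x)\mapsto F(y)$ is well defined on a dense sublattice of $X$, and extends to a lifting of norm at most $\lambda$.

By its definition [7], $FBL^{\mathcal C}[\ell_1]$ is generated by a sequence $(x_n)$ with
$$\|F(x)\|=\sup\{\|F(z_1,\dots,z_m)\|:Z\in\mathcal C,\ z_n\in B_Z\}.$$
Fix such $Z$ and $z$, a positive $z^*\in B_{Z^*}$, and $\varepsilon>0$. Represent the ideal generated by $\sum|z_n|$ as $C(K)$, and the restriction of $z^*$ to it as a Radon measure $\sigma$.

Choose finitely many $c^l\in[0,1]^m$ with $F^\#(z)\le\max_l|F(c^lz)|+\varepsilon$ on $K$, products being coordinatewise. By regularity, there are disjoint compact sets $K_l$ with $\sigma(K\setminus\bigcup K_l)<\varepsilon$ such that on $K_l$ the maximum is attained at $l$. Take a continuous $c:K\to[0,1]^m$ equal to $c^l$ on each $K_l$. Then $c_nz_n\in B_Z$, so
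$$z^*(F^\#(z))\le\|F(x)\|+\varepsilon\big(\sigma(K)+\|F^\#(z)\|_{C(K)}\big).$$
It follows that $\|F^\#(x)\|\le\|F(x)\|$. ∎

## 4. Unconditional sums: proof of Theorem C

Write $X=(\bigoplus X_n)_E$. The role of quasi-interior points is modelled on the results of de Pagter and Wickstead for projective $\ell_1$-sums [6, Theorem 11.8 and Example 11.9]. The averaging over signs is as in [3].

**Sufficiency.** Let $T_n$ be a lifting for $X_n$ with $\|T_n\|\le\lambda$, and let $u_n$ be quasi-interior in $X_n$. Define $\tilde T_n:X_n\to FBL[X]$ by $(\tilde T_nx)(\mu)=(T_nx)(\mu|_{X_n})$. By (1), $\beta\tilde T_nx=x$.

By Theorem A, the $u_n$ have pairwise disjoint lifts $y_n\in FBL[X]$. Apply Lemma 1 to $\tilde T_n$ and $f_n=|y_n|\wedge\tilde T_nu_n$. We get homomorphisms $T_n'$ such that $\beta T_n'x=x$, $|T_n'x|\le|\tilde T_nx|$, and $T_n'x$ vanishes outside $\{f_n>0\}$.

The sets $\{f_n>0\}$ are disjoint. Hence $Tx=\sum T_n'x_n$ preserves lattice operations on finite sums $x=\sum x_n$, and $\beta Tx=x$.

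Let $\|(\mu_i)\|_w\le1$, and put $I_n=\{i:f_n(\mu_i)>0\}$. Then
$$\sum_i|Tx(\mu_i)|\le\sum_n\sum_{i\in I_n}|(T_nx_n)(\mu_i|_{X_n})|\le\lambda\sup\sum_n\sum_{i\in I_n}|\mu_i(z_n)|,$$
where the supremum is over all $z_n\in X_n$ with $\|z_n\|\le\|x_n\|$. For independent random signs $\varepsilon_k$ we have $|\mu_i(z_n)|\le\mathbb E|\mu_i(\sum_k\varepsilon_kz_k)|$. Since the $I_n$ are disjoint, the last double sum is at most $\mathbb E\|\sum\varepsilon_kz_k\|\le\|x\|$. So $T$ extends to a lifting of norm at most $\lambda$.

**Necessity.** By (2), each $X_n$ has the λ-LLP. Fix $n$ and write $X=X_n\oplus B$, where $B\neq0$ is the complementary band. Let $T$ be a lifting for $X$. Choose $b\in B_+$ and $\psi\in X^*$ with $Tb(\psi)>0$.

The function $Tb$ depends only on restrictions to a countable set $D\subset X$. Choose $v\in(X_n)_+$ whose ideal contains the $X_n$-components of all elements of $D$. Let $I$ be the closed ideal generated by $v$ and $B$.

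For $\mu\in I^\perp$ and $\varepsilon>0$ we have $Tb(\mu+\varepsilon\psi)=\varepsilon Tb(\psi)>0$. By disjointness, $Tx(\mu+\varepsilon\psi)=0$ for every $x\in X_n$. Letting $\varepsilon\to0$ gives $Tx(\mu)=0$.

Thus $\bar qTx=0$, where $q:X\to X/I$ is the quotient map. By (1), $qx=\beta\bar qTx=0$. So $X_n\subset I$, and projecting onto $X_n$ shows that $v$ is quasi-interior in $X_n$. ∎

## 5. AM-spaces: proof of Theorem D

Write $H=H(X)$ and $B=B_{X^*}$. Let $(x_n)$ enumerate the intersection of $B_X$ with a countable dense $\mathbb Q$-linear subspace. Embed $X^*$ isometrically in $\ell_\infty$ by $\mu\mapsto(\mu(x_n))$, and put
$$|s|_0=\sum2^{-n}|s_n|\le\|s\|_\infty.$$

In this section, continuity refers to $|\cdot|_0$, which induces the weak\* topology on norm-bounded sets. The subspace $X^*$ consists exactly of the bounded sequences that satisfy all rational linear relations satisfied by the $x_n$. It is therefore $|\cdot|_0$-closed in $\ell_\infty$.

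### Part 1

If $T$ is a lifting with $\|T\|\le\lambda$, then $(\Phi\mu)(x)=Tx(\mu)$ defines a λ-retraction, by (1).

For the converse, we first retract $\ell_\infty$ onto $X^*$. On $\Sigma=\{s\in\ell_\infty:|s|_0=1\}$ consider
$$\Gamma(s)=\{\mu\in X^*:\|\mu\|\le\|s\|_\infty,\ |\mu|_0\le1\}.$$
These are nonempty compact convex subsets of the weighted $\ell_1$-space with norm $|\cdot|_0$. If $s_k\to s$, then $\liminf\|s_k\|_\infty\ge\|s\|_\infty$. So each $\mu\in\Gamma(s)$ is the limit of $\min(1,\|s_k\|_\infty/\|s\|_\infty)\mu\in\Gamma(s_k)$, and $\Gamma$ is lower semicontinuous.

By Michael's theorem, the identity of $\Sigma\cap X^*$ extends to a continuous selection. Its homogeneous extension $\rho:\ell_\infty\to X^*$ fixes $X^*$ and satisfies $\|\rho s\|\le\|s\|_\infty$. It also satisfies $|\rho s|_0\le|s|_0$, so it is continuous at $0$ as well.

Let $Z$ be the lattice of continuous positively homogeneous functions on $[-1,1]^{\mathbb N}$, with the supremum norm. The coordinate functions generate $Z$, because each $f\in Z$ is the uniform limit of $f(s_1,\dots,s_m,0,\dots)$. Also $\|F^\#\|_Z=\|F\|_Z$. By Corollary B, $Z$ has the 1-LLP.

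Since $X$ is an AM-space and $|F(x)|\le\|F\|_Z\bigvee_{n\le m}|x_n|$, the map $F\mapsto F(x)$ extends to a contractive homomorphism $q:Z\to X$. It satisfies $\varphi(qf)=f(\varphi)$ for $\varphi\in H_1$.

Given a λ-retraction $\Phi$, define $j:X\to Z$ by $(jx)(s)=\Phi(\rho s)(x)$. This is a homomorphism of norm at most $\lambda$, and $\varphi(qjx)=\varphi(x)$ for $\varphi\in H_1$. As $H_1$ separates the points of an AM-space, $qj=\mathrm{id}$. By (2), $X$ has the λ-LLP.

### Part 2

If $X$ has the 1-LLP, then $H_1$ is a retract of the metrizable compact convex set $B$, so it is an AR. Open subsets of an AR are ANRs. It remains to construct a 1-retraction, assuming that $H_1\setminus\{0\}$ is an ANR.

**(a) An extension property.** Put $C_t=\{\varphi\in H:|\varphi|_0\le1,\ \|\varphi\|\le t|\varphi|_0\}$. Let $A$ be closed in a metric space $M$, and let $0<t<t'$. We claim that every continuous $f:A\to C_t$ extends continuously to a map $M\to C_{t'}$.

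Extend $|f|_0$ to a continuous $w:M\to[0,1]$, and put $O=\{w>0\}$. The map $f/(tw)$ sends $A\cap O$ into $H_1\setminus\{0\}$. It therefore extends to a continuous $g:V\to H_1\setminus\{0\}$, where $V$ is open and $A\cap O\subset V\subset O$. Shrinking $V$, assume $|g|_0>1/t'$.

Choose a continuous $\chi:O\to[0,1]$ equal to $1$ on $A\cap O$ and to $0$ off $V$. The required extension is $\chi wg/|g|_0$ on $V$ and $0$ elsewhere. It is continuous because its $|\cdot|_0$-norm is $\chi w$ extended by zero, a continuous function on $M$.

**(b) A $c^2$-retraction for each $c>1$.** Consider the compact sets
$$\Sigma_k=\{\mu\in X^*:|\mu|_0=1,\ \|\mu\|\le c^k\},\qquad k\ge-1,$$
where $\Sigma_{-1}=\emptyset$. We construct successive continuous extensions $\Phi_k:\Sigma_k\to C_{c^{k+1}}$ that fix $\Sigma_k\cap H$. Indeed, $\Phi_{k-1}$ and the identity together map the closed set $\Sigma_{k-1}\cup(\Sigma_k\cap H)$ continuously into $C_{c^k}$, so (a) applies.

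Let $\Phi$ be the homogeneous extension of $\bigcup\Phi_k$. On $\Sigma_k\setminus\Sigma_{k-1}$ we have $\|\Phi\mu\|\le c^{k+1}\le c^2\|\mu\|$. A norm-bounded sequence with nonzero limit eventually lies in a single $\Sigma_k$ after normalization. Also $|\Phi\mu|_0\le|\mu|_0$. Hence $\Phi$ is continuous on norm-bounded sets.

**(c) Reaching the constant 1.** Let $\Phi$ be a $(1+\varepsilon)$-retraction, and let $\varepsilon'>0$. We find a $(1+\varepsilon')$-retraction within $|\cdot|_0$-distance $2\varepsilon$ of $\Phi$ on $B$.

By (b), there is a $(1+\varepsilon')$-retraction $\Phi'$. For $\mu\ne0$ put $\theta_k=\min(1,k|\Phi\mu-\mu|_0/|\mu|_0)$ and
$$\Psi_k\mu=(1-\theta_k)\mu+\frac{\theta_k}{1+\varepsilon}\Phi\mu,\qquad \eta_k\mu=\Big(1-\theta_k+\frac{\theta_k}{1+\varepsilon}\Big)\Phi\mu.$$
Let both maps vanish at $0$. The map $\Psi_k$ is positively homogeneous and continuous on norm-bounded sets, fixes $H$, and does not increase norms. So $\Phi'\Psi_k$ is a $(1+\varepsilon')$-retraction.

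For $\mu\in B$ we have
$$|\Psi_k\mu-\eta_k\mu|_0\le1/k,\qquad \Phi'\eta_k\mu=\eta_k\mu,\qquad|\eta_k\mu-\Phi\mu|_0\le\varepsilon.$$
Since $\Phi'$ is uniformly continuous on $(1+\varepsilon)B$, the map $\Phi'\Psi_k$ is as required for large $k$.

Iterating gives $(1+2^{-n})$-retractions that converge uniformly on $B$. Since $H$ is weak\*-closed and the norm is weak\*-lower semicontinuous, their limit is a 1-retraction. Part 1 now gives the 1-LLP.

### Part 3

For $X=C_0(L)$, the map $(t,a)\mapsto a[t]$ is a homeomorphism of $L\times(0,\infty)$ onto $H\setminus\{0\}$. If $L$ is an ANR, so is $H_1\setminus\{0\}\cong L\times(0,1]$, and Part 2 applies.

Conversely, let $\Phi$ be a λ-retraction. Composing it with the projection onto $L$ retracts the open subset $\{\mu\in B:\Phi\mu\ne0\}$ of $B$ onto $L$. Hence $L$ is an ANR. ∎

## 6. Arbitrary $C(K)$-spaces: proof of Theorem E

If $K$ is an ANR, then $C(K)$ is projective [2, Theorem 1.4]. Projectivity implies the LLP [3, Proposition 2.2]. Given any lifting $T$, Lemma 1 with $f=T1\wedge|\delta_1|$ gives a lifting $T'$ with $\|T'\|=\|f\|\le1$.

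It remains to prove that $K$ is an ANR whenever a lifting $T$ exists. We use transfinite inverse systems in the manner of Haydon [10]. The openness argument in Step 2 is the Mal'tsev-operation device; compare [16].

**Step 1: invariant sublattices.** Call a closed sublattice $A\subset C(K)$ containing $1$ *invariant* if, for every $f\in A$, the value $Tf(\mu)$ depends only on $\mu|_A$.

For any fixed $A$, the functions $f\in C(K)$ with this dependence property form a closed sublattice, because $T$ is a homomorphism. Therefore the closed sublattice generated by any nonempty family of invariant sublattices is invariant. Each $Tf$ depends on countably many coordinates. Adjoining these coordinates countably many times shows that every $f$ lies in a separable invariant sublattice.

Write an invariant $A$ as $C(K_A)$, with quotient map $p_A:K\to K_A$. For $f\in A$, the function $Tf$ descends to a function $T_Af$ on $A^*$. It is weak\*-continuous on balls, since restriction is a quotient map between the compact balls.

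Put $g_A=T_A1$. If $g_A(\mu)>0$, then $f\mapsto T_Af(\mu)/g_A(\mu)$ is evaluation at a point $r_A(\mu)\in K_A$. The map $r_A$ is continuous on bounded subsets of $\{g_A>0\}$. By (1), $g_A([x])=1$ and $r_A([x])=x$.

Now let $A\subset A'$ be invariant, with induced surjection $p:K_{A'}\to K_A$. For $f\in A$ we have $T_{A'}f(\mu)=T_Af(p_*\mu)$. Consequently,
$$p_*\mu=[b]\quad\Longrightarrow\quad g_{A'}(\mu)=1\ \text{ and }\ p(r_{A'}(\mu))=b.\tag{8}$$

**Step 2: $p$ is open.** Let $x\in K_{A'}$, and let $b_i\to p(x)$ be a net in $K_A$. Choose $z_i\in p^{-1}(b_i)$, and pass to a subnet with $z_i\to z$. Then $p(z)=p(x)$. The measures
$$\mu_i=[x]-[z]+[z_i]$$
are bounded, converge to $[x]$, and satisfy $p_*\mu_i=[b_i]$. By (8), the points $r_{A'}(\mu_i)$ lie over $b_i$, and they converge to $x$. Thus $p$ is open.

**Step 3: lifting maps through $p$.** Suppose that $A'$ is generated by $A$ and a separable invariant sublattice $B$. Then $K_{A'}\subset K_A\times K_B$, and $K_B$ is metrizable.

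Let $W$ be compact Hausdorff and $Z\subset W$ closed. Let $h:W\to K_A$ and $h':Z\to K_{A'}$ be continuous, with $ph'=h|_Z$. We claim that $h'$ extends continuously to $W$ with $ph'=h$.

The nonempty compact sets
$$\Delta(y)=\{m\in K_B:(h(y),m)\in K_{A'}\}$$
depend lower semicontinuously on $y\in W$, because $p$ is open. The same holds for the sets $P(\Delta(y))$ of probability measures, by approximation with finitely supported measures. The compact convex set $P(K_B)$ embeds affinely in $\ell_2$. Michael's theorem thus gives a continuous selection $\sigma_y\in P(\Delta(y))$ which, for $y\in Z$, is the point mass at the second coordinate of $h'(y)$.

The measure $[h(y)]\otimes\sigma_y$ is supported on $K_{A'}$ and depends continuously on $y$. By (8),
$$y\mapsto r_{A'}\big([h(y)]\otimes\sigma_y\big)$$
is the required extension.

**Step 4: transfinite induction.** Choose separable invariant sublattices $B_\alpha$, $\alpha<\kappa$, whose union is $C(K)$. For $\alpha\le\kappa$, let $A_\alpha$ be generated by $B_0$ and all $B_\gamma$ with $\gamma<\alpha$. Each $A_\alpha$ is invariant; we abbreviate the subscript $A_\alpha$ to $\alpha$. Then $K_0$ is metrizable and $K_\kappa=K$. At limit ordinals, $K_\alpha$ is the inverse limit of its predecessors.

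Let $K$ be contained in a compact Hausdorff space $Y$. By Michael's theorem, $x\mapsto[p_0x]$ extends to a continuous map $\sigma:Y\to P(K_0)$. The set $W=\{g_0\circ\sigma\ge1/2\}$ is a compact neighbourhood of $K$, and $h_0=r_0\circ\sigma:W\to K_0$ extends $p_0$.

Use Step 3 at successor ordinals and inverse limits at limit ordinals. This produces compatible continuous maps $h_\alpha:W\to K_\alpha$ extending $p_\alpha$. The map $h_\kappa$ retracts $W$ onto $K$. ∎

## 7. The converse: proof of Theorem F

An unconditional basis gives the LLP, and a lifting is a lattice embedding. So let $X$ be a closed sublattice of $FBL[E]$ with the principal projection property. Fix $g\in X_+$. We first show that the set of components of $g$, that is, of elements $h$ with $h\wedge(g-h)=0$, is totally bounded.

Given $\varepsilon>0$, choose a lattice-linear expression $f$ in evaluations with $\|g-f\|\le\varepsilon$. Pietsch domination for the free norm ([5, §2]; see also [11, §3]) gives a probability measure $\sigma$ on $B_{E^{**}}$ such that
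$$|g-f|(\mu)\le q(\mu):=\varepsilon\int|z(\mu)|\,d\sigma(z)\qquad(\mu\in E^*).$$
The function $q$ is a seminorm, and $\sum q(\mu_i)\le\varepsilon\|(\mu_i)\|_w$.

Write $f=\max_{k\le N}f_k$, where each $f_k$ is a minimum of finitely many linear functions. The sets $W_k=\{f_k>q\}$ are convex, since $f_k-q$ is concave. We have $g>0$ on each $W_k$, and $g\le2q$ outside their union.

If $h$ is a component of $g$, then $h/g$ is norm-continuous and $\{0,1\}$-valued on $W_k$, hence constant there. Two components with the same constants differ pointwise by at most $2q$, and so in norm by at most $2\varepsilon$. There are at most $2^N$ choices of constants. This proves total boundedness.

By Freudenthal's spectral theorem, the interval $[0,g]$ of $X$ is the closed convex hull of the components of $g$ in $X$. It is therefore norm-compact. A Banach lattice with compact order intervals is atomic and has order continuous norm [17], so $X$ is the closed span of its atoms. Disjoint families in $FBL[E]$ are countable [4]. The normalized atoms thus form a finite or countable 1-unconditional basis that induces the order of $X$. ∎
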